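\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\title{Analytic Continuation of Dynamical Zeta Functions for Long-Range Spin Chains}
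\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the dynamical zeta function of a ferromagnetic spin chain with a summable, completely monotone pair interaction extends holomorphically, without zeros, to the plane cut along a half-line. This holds at every temperature and includes all power laws $k^{-\alpha}$, $\alpha>1$. For Dyson's Ising chain, $1<\alpha<2$, the end of the cut detects the phase transition. Away from the critical point it is a non-polar singularity whose order is the number of pure phases. At the critical point its order is infinite if $\alpha<3/2$.
\end{abstract}

\section*{Introduction}

We study the \textit{dynamical zeta function}
\begin{equation}\label{zeta}
\zeta_R(z;d):=\exp\Big(\sum_{n=1}^\infty\frac{z^n}{n}\,Z_n(d)\Big)
\end{equation}
of a spin chain with pair interaction. The chain is given by a finite measure space $(F,\nu)$, a symmetric measurable \textit{transition matrix} $\A:F\times F\to\{0,1\}$ which is not almost everywhere zero, a bounded measurable map $s:F\to\R^D$, and a \textit{distance function} $d\in\ell^1\N$. Its \textit{partition functions} are
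\begin{equation}\label{Zn}
Z_n(d):=\int_{F^n}\prod_{i=1}^n\A(x_i,x_{i+1})\,
\exp\Big(\sum_{i=1}^n\sum_{k=1}^\infty d(k)\,s(x_i)\cdot s(x_{i+k})\Big)\,d\nu^n(x),
\end{equation}
with indices read modulo $n$. The inverse temperature is absorbed in $d$, and an external potential in $\nu$. For real $d$ we put $\rho(d):=\limsup_n Z_n(d)^{1/n}$.

The existing continuation theorems for (\ref{zeta}) require exponential decay of $d$. For H\"older potentials on subshifts of finite type, the work of Ruelle, Pollicott, and Haydn gives a meromorphic extension to a larger disc, see \cite{PP90}, \cite{Ha90}. Hilgert and Mayer \cite{HM02} continue $\zeta_R$ to the whole plane when $d$ is a finite sum of exponentials. Hilgert and Rilke \cite{HR08} do so for $d(k)=\langle \mathbb{B}^{k-1}v|w\rangle$, where $\mathbb{B}$ is a Schatten class operator of spectral radius less than one. Chains with exponential decay have no phase transition. The Ising chain with $d(k)=\beta k^{-\alpha}$, $1<\alpha<2$, does have one, as Dyson \cite{Dy69} showed. The introduction of \cite{HM02} names such continuous superpositions of exponentials as the real aim of Kac's transfer operator method \cite{Ka59}, and as the case it could not reach. Recent work on Dyson's model concerns the leading eigenfunction of the Ruelle operator \cite{JOP}, \cite{EFMV} and low temperature expansions \cite{BC26}. We know of no continuation theorem for its zeta function.

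Our first main result (Theorem~\ref{main-1}) provides one for every summable, completely monotone $d$. For $\A\equiv1$ it says that
\[
\zeta_R(\,\cdot\,;d)\quad\text{is holomorphic and zero-free on}\quad\C\setminus[\rho(d)^{-1},\infty).
\]
For general $\A$ a second cut $(-\infty,-\rho(d)^{-1}]$ is removed. There is no condition on the temperature. On this domain the alternating products of Fredholm determinants from \cite{HM02} and \cite{HR08} converge to $\zeta_R$ when $d$ is approximated by finite sums of exponentials (Corollary~\ref{kac-limit}). Continuations to a cut plane are known for interval maps with a neutral fixed point, see \cite{Ru99}, \cite{BoC24}. There the loss of hyperbolicity is confined to one orbit, whereas a long-range pair interaction affects all orbits.

Our second main result (Theorem~\ref{main-2}) describes the end of the cut for Dyson's model in a field $h$. If $P$ is the pressure and $\beta_c$ the critical inverse temperature, then
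\[
\lim_{n\to\infty}Z_n\,e^{-nP}=
\begin{cases}
1&\text{if $h\neq0$ or $\beta<\beta_c$},\\
2&\text{if $h=0$ and $\beta>\beta_c$},\\
\infty&\text{if $h=0$, $\beta=\beta_c$, and $\alpha<3/2$}.
\end{cases}
\]
This limit is the order of growth of $\zeta_R$ at $e^{-P}$, a point which is never a pole in these cases (Corollary~\ref{tip}). Away from the critical point it is the number of pure phases, and it is the leading constant in the weighted count of periodic orbits (Corollary~\ref{orbits}). For finite range models at sufficiently low temperature, the corresponding formula for $Z_ne^{-nP}$ is due to Borgs and Koteck\'y \cite{BK90}. Here it is proved at every non-critical temperature.

The first proof uses Euler's summation method. We read the Euler transform of $(Z_n)$ as the partition function of a chain with vacant sites, and majorize the effect of a long-range perturbation on it by a sum that can be computed exactly. The second proof compares $Z_{2n}$ with $Z_n^2$. The inequality $Z_{2n}\le Z_n^2$ is a case of Ruozzi's theorem on graph covers \cite{Ruo12}. We express the quotient as a probability and estimate it from both sides by the fluctuations of the magnetization.

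Section~\ref{sec-kac} sets up the transfer operators and the norms in which we approximate $d$. The perturbation estimate is proved in Section~\ref{sec-euler} and yields the continuation in Section~\ref{sec-cont}. Sections~\ref{sec-double} and~\ref{sec-magn} treat the quotient $Z_{2n}/Z_n^2$ and the magnetization. They are combined in Section~\ref{sec-dyson}, which ends with the cases left open.

\section{Kac Operators and Distance Functions}\label{sec-kac}

Let $\Mcal\subset\ell^1\N$ be the cone of all functions
\begin{equation}\label{cm}
d(k)=\int_{[0,1)}(1-\lambda)\lambda^{k-1}\,d\mu(\lambda)
\end{equation}
with a finite positive measure $\mu$. By Hausdorff's moment theorem these are the summable completely monotone sequences. We call $d$ a \textit{Kac--Baker function} if $d(k)=\sum_{l=1}^m c_l\lambda_l^k$ with $c_l\geq0$ and $0<\lambda_l<1$.

Put $S:=\sum_{\iota=1}^D\|s_\iota\|_\infty^2$. For real $d,d'$ we have $Z_n(d)\le e^{nS\|d-d'\|_1}Z_n(d')$. Moreover, $\rho(0)$ is the norm of the non-zero selfadjoint operator with kernel $\A$. Hence $\rho$ is positive and continuous on $\Mcal$. We set
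\[
I(d):=[0,\rho(d)]\ \text{ if }\A\equiv1,\qquad I(d):=[-\rho(d),\rho(d)]\ \text{ otherwise}.
\]
For bounded measurable $\phi_i:F\to\C$, let $Z_n(d;\phi_1,\dots,\phi_n)$ be the integral (\ref{Zn}) with the extra factor $\prod_i\phi_i(x_i)$. The next lemma is the trace formula of Kac and Gutzwiller (see \cite[\S3]{HM02}), adapted to such insertions.

\begin{Lemma}\label{kac}
Let $d$ be a Kac--Baker function, and let $\Lambda$ be the diagonal matrix in which each $\lambda_l$ is repeated $D$ times. Let $\gamma$ be the standard Gaussian measure on $\R^{mD}$. There is a selfadjoint Hilbert--Schmidt operator $\Kcal$ on $L^2(F\times\R^{mD},\nu\otimes\gamma)$, with spectrum in $I(d)$, such that for $n\geq2$
\begin{equation}\label{trace}
Z_n(d;\phi_1,\dots,\phi_n)=\det(1-\Lambda^n)\,\trace(\phi_1\Kcal\,\phi_2\Kcal\cdots\phi_n\Kcal).
\end{equation}
Here the $\phi_i$ act by multiplication.
\end{Lemma}

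\begin{proof}
For $0<\lambda<1$ consider Mehler's kernel
\[
k_\lambda(y,y'):=(1-\lambda^2)^{-1/2}\exp\Big(\frac{2\lambda yy'-\lambda^2y^2-\lambda^2y'^2}{2(1-\lambda^2)}\Big)
\]
on $\R^2$. It is symmetric and positive definite. Let $U$ be the cyclic shift on $\R^n$. The standard Gaussian measure on $\R^n$, multiplied by $\prod_{i=1}^n k_\lambda(y_i,y_{i+1})$, has Lebesgue density
\[
\big(2\pi(1-\lambda^2)\big)^{-n/2}\exp\Big(-\frac{|y-\lambda Uy|^2}{2(1-\lambda^2)}\Big).
\]
This is $(1-\lambda^n)^{-1}$ times the centered Gaussian density with covariance $\sum_{k\in\Z}\lambda^{|k|}U^k$.

For $y=(y_1,\dots,y_m)\in(\R^D)^m$ put
\[
\Psi(x,y):=\exp\sum_{l=1}^m\Big(\sqrt{c_l}\;s(x)\cdot y_l-\frac{c_l}{2}|s(x)|^2\Big),
\]
and let $\Kcal$ have the kernel
\[
\Psi(x,y)^{1/2}\,\A(x,x')\prod_{l,\iota}k_{\lambda_l}(y_{l\iota},y'_{l\iota})\;\Psi(x',y')^{1/2}.
\]
Integrating the cyclic product of $n$ such kernels over the $y$-variables gives, by the above, $\det(1-\Lambda^n)^{-1}$ times the integrand of (\ref{Zn}). The case $n=2$ shows that $\Kcal$ is Hilbert--Schmidt. The trace of a product of at least two Hilbert--Schmidt operators is the cyclic integral of their kernels, so (\ref{trace}) follows. Since $\Kcal$ is selfadjoint, (\ref{trace}) gives $\|\Kcal\|=\rho(d)$. If $\A\equiv1$, the kernel is positive definite and $\Kcal\geq0$.
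\end{proof}

For $0<\eta\le1$ let
\[
\Sigma_\eta:=\big\{\lambda\in\C\ \big|\ |\lambda|<1,\ \big|\lambda-|\lambda|\big|\le\eta(1-|\lambda|)\big\}.
\]
This is a neighborhood of $[0,1)$. It is closed under multiplication, since
\[
\big|\lambda\lambda'-|\lambda\lambda'|\big|\le\big|\lambda-|\lambda|\big|+|\lambda|\,\big|\lambda'-|\lambda'|\big|\le\eta(1-|\lambda\lambda'|).
\]
For $p:\N\to\C$ we define
\[
\|p\|_{(\eta)}:=\inf\Big\{\int_{\Sigma_\eta}\frac{d|\pi|(\lambda)}{1-|\lambda|}\ \Big|\ p(k)=\int_{\Sigma_\eta}\lambda^{k-1}\,d\pi(\lambda)\text{ for all }k\Big\},
\]
where $\pi$ runs through the complex Borel measures. Then $\|p\|_1\le\|p\|_{(\eta)}$, with equality for $p\in\Mcal$.

\begin{Lemma}\label{approx}
The Kac--Baker functions are $\ell^1$-dense in $\Mcal$. If $d_j,d\in\Mcal$ and $\|d_j-d\|_1\to0$, then $\|d_j-d\|_{(\eta)}\to0$ for every $\eta$.
\end{Lemma}

\begin{proof}
The integrand in (\ref{cm}) is a bounded continuous map from $[0,1)$ to $\ell^1\N$. This gives the first claim.

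Let $\mu_j$ represent $d_j$. The moments $\int\lambda^l\,d\mu_j=\sum_{k>l}d_j(k)$ converge, so $\mu_j\to\mu$ weakly on $[0,1]$. Given $\delta>0$, choose $t\in(0,1)$ with $\mu(\{t\})=0$ and $\mu((t,1))<\delta$. For large $j$ the interval $(t,1)$ contributes at most $2\delta$ to $\|d_j-d\|_{(\eta)}$. Let $\Gamma\subset\Sigma_\eta$ be a contour surrounding $[0,t]$. The contribution of $[0,t]$ to $d_j(k)-d(k)$ equals
\[
\frac1{2\pi i}\oint_\Gamma w^{k-1}g_j(w)\,dw,\qquad
g_j(w):=\int_{[0,t]}\frac{1-\lambda}{w-\lambda}\,d(\mu_j-\mu)(\lambda).
\]
The $g_j$ tend to zero boundedly on $\Gamma$, so this contribution tends to zero in $\|\cdot\|_{(\eta)}$.
\end{proof}

\section{Euler Transforms of Partition Functions}\label{sec-euler}

For $c\in\C$ and $N\geq0$ we put
\[
E_N(c;d):=\sum_{n=0}^N\binom Nn(-c)^{N-n}Z_{n+2}(d).
\]
For $d\in\Mcal$ let $R(c;d):=\max_{x\in I(d)}|x-c|$. If $d$ is a Kac--Baker function, Lemma~\ref{kac} gives $E_N(c;d)=O(R(c;d)^N)$. We show that this rate is stable under perturbations. It is essential that the loss in the rate does not depend on the number of exponentials.

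\begin{Prop}\label{euler}
Let $d_0$ be a Kac--Baker function. There is a constant $C(d_0)$ such that for all $c\in\C$, $0<\eta\le1$, $N\geq0$, and all $p$ with $\|p\|_{(\eta)}<\infty$,
\[
|E_N(c;d_0+p)|\le C(d_0)\,\exp\big((N+2)S\eta^{-2}\|p\|_{(\eta)}\big)\,\big(R(c;d_0)+2\eta\rho(d_0)\big)^N.
\]
\end{Prop}

\begin{proof}
Let $\Kcal$ and $\Lambda$ belong to $d_0$, and write $\rho=\rho(d_0)$, $R=R(c;d_0)$. Since $0\in I(d_0)$, we have $R\geq|c|$. Put
\[
a:=R-|c|+\eta\rho,\qquad b:=|c|+\eta\rho.
\]
For $w\in\Sigma_\eta\cup\{1\}$ and $x\in I(d_0)$ we have
\[
|wx-c|\le\big||w|x-c\big|+\eta\rho\le|w|R+(1-|w|)|c|+\eta\rho.
\]
The spectral theorem therefore gives
\begin{equation}\label{ab}
\|w\Kcal-c\|\le a|w|+b,\qquad\|w\Kcal\|\le\eta^{-1}a|w|.
\end{equation}

Let $L:=N+2$. In this proof $X$ runs through the sets with $\{1,2\}\subset X\subset\{1,\dots,L\}$, so that
\[
E_N(c;d_0+p)=\sum_X(-c)^{L-|X|}Z_{|X|}(d_0+p).
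\]
We label the spins in $Z_{|X|}$ by the points of $X$ in increasing order and extend them periodically to $\tilde X:=X+L\Z$.

Fix a measure $\pi$ representing $p$ for which $\|\pi\|:=\int(1-|\lambda|)^{-1}d|\pi|$ is finite. A \textit{bond} is a tuple $(i,j,\iota,\lambda)$ with integers $1\le i\le L$, $j>i$, $1\le\iota\le D$, and with $\lambda\in\Sigma_\eta$. We give the set of bonds the product $\Pi$ of counting measure and $\pi$. Let $B_X$ be the set of bonds whose ends $i,j$ lie in $\tilde X$. The part of the exponent in $Z_{|X|}(d_0+p)$ which comes from $p$ is
\begin{equation}\label{energy}
\int_{B_X}\lambda^{|\tilde X\cap(i,j)|}\,s_\iota(x_i)\,s_\iota(x_j)\,d\Pi,
\end{equation}
because $k-1$ points of $\tilde X$ lie between $i$ and its $k$-th successor. For the same reason
\begin{equation}\label{mass}
\int_{B_X}|\lambda|^{|\tilde X\cap(i,j)|}\,\|s_\iota\|_\infty^2\,d|\Pi|=|X|\,S\,\|\pi\|.
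\end{equation}
We expand the exponential of (\ref{energy}) in its power series. By (\ref{mass}) all sums and integrals converge absolutely.

Consider a $k$-tuple $G$ of bonds. For $1\le v\le L$ put
\[
w_v:=\prod_{(i,j,\iota,\lambda)\in G}\lambda^{|(v+L\Z)\cap(i,j)|}\in\Sigma_\eta\cup\{1\}.
\]
Let $\phi_v$ be the product of the functions $s_\iota$, one for each end of a bond of $G$ which is congruent to $v$ modulo $L$. Let $T\subset\{1,\dots,L\}$ consist of $1$, $2$, and the residues of all these ends. The data $w_v,\phi_v,T$ do not depend on $X$, and $G\in B_X^k$ if and only if $X\supset T$. Lemma~\ref{kac} now gives $E_N(c;d_0+p)=\sum_k\frac1{k!}\int H(G)\,d\Pi^k(G)$, where
\[
H(G):=\sum_{X\supset T}(-c)^{L-|X|}\det(1-\Lambda^{|X|})\,\trace\prod_{v\in X}(w_v\phi_v\Kcal)
\]
and the product is taken in increasing order.

The determinant is a sum of $2^{mD}$ terms $\pm\theta^{|X|}$ with $0<\theta\le1$. For each such term the sum over $X$ can be carried out inside the trace. The result is $\pm\trace(A_1\cdots A_L)$ with
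\[
A_v:=\theta w_v\phi_v\Kcal\quad(v\in T),\qquad A_v:=\theta w_v\Kcal-c\quad(v\notin T).
\]
We estimate $A_1$ and $A_2$ in the Hilbert--Schmidt norm and the other factors by (\ref{ab}). As $|T\setminus\{1,2\}|\le2k$, we obtain with $C(d_0):=2^{mD}\|\Kcal\|_{\Scal_2}^2$
\begin{align*}
|H(G)|&\le\frac{C(d_0)}{a^2\eta^{2k}}\prod_{v\in T}\big(a|w_v|\,\|\phi_v\|_\infty\big)\prod_{v\notin T}\big(a|w_v|+b\big)\\
&\le\frac{C(d_0)}{a^2\eta^{2k}}\sum_{X\supset T}a^{|X|}b^{L-|X|}\prod_{(i,j,\iota,\lambda)\in G}|\lambda|^{|\tilde X\cap(i,j)|}\,\|s_\iota\|_\infty^2.
\end{align*}
Now we fix $X$ again and integrate over $G$. With $\tau:=S\eta^{-2}\|\pi\|$, formula (\ref{mass}) yields
\[
|E_N(c;d_0+p)|\le\frac{C(d_0)}{a^2}\sum_Xa^{|X|}b^{L-|X|}e^{\tau|X|}=C(d_0)\,e^{2\tau}(ae^\tau+b)^N.
\]
Since $a+b=R+2\eta\rho$, taking the infimum over $\pi$ completes the proof.
\end{proof}

\section{Analytic Continuation}\label{sec-cont}

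For $d\in\Mcal$ let $\Omega(d):=\C\setminus\{1/x\mid x\in I(d),\ x\neq0\}$. This domain is star-shaped with respect to $0$.

\begin{Theorem}\label{main-1}
Let $d$ be summable and completely monotone.
\begin{enumerate}
\item The function $\zeta_R(\,\cdot\,;d)$ extends to a holomorphic function without zeros on $\Omega(d)$.
\item If $d_j\in\Mcal$ and $\|d_j-d\|_1\to0$, then $\zeta_R(\,\cdot\,;d_j)\to\zeta_R(\,\cdot\,;d)$ locally uniformly on $\Omega(d)$.
\item If $\beta_0\geq0$ and $z_0\in\Omega(\beta_0d)$, then $(z,\beta)\mapsto\zeta_R(z;\beta d)$ extends holomorphically to a neighborhood of $(z_0,\beta_0)$ in $\C^2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $c\in\C$ and $R>R(c;d)$. Choose first $\eta$ and then $\delta>0$ such that
\[
e^{2S\delta/\eta^2}\big(R(c;d)+2\eta\rho(d)\big)<R.
\]
By Lemma~\ref{approx} and the continuity of $\rho$, there is a Kac--Baker function $d_0$ with $\|d_0-d\|_{(\eta)}<\delta$ which satisfies the same inequality. Proposition~\ref{euler} gives a constant $C$ with
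\begin{equation}\label{EN}
|E_N(c;d')|\le CR^N\quad\text{for all $N$ and all complex $d'$ with }\|d'-d\|_{(\eta)}<\delta.
\end{equation}
For large $|w|$, rearranging an absolutely convergent series gives
\begin{equation}\label{Phi}
\Phi(w;d'):=\sum_{n=0}^\infty\frac{Z_{n+2}(d')}{w^{n+1}}=\sum_{N=0}^\infty\frac{E_N(c;d')}{(w-c)^{N+1}}.
\end{equation}
By (\ref{EN}) the second series converges on $\{|w-c|>R\}\cup\{\infty\}$, locally uniformly in $w$ and uniformly in $d'$.

The interval $I(d)$ is the intersection of all closed discs containing it in their interior. Hence every compact subset of $(\C\cup\{\infty\})\setminus I(d)$ is covered by finitely many of these domains of convergence. Any two of them have a connected intersection containing $\infty$, so the continuations agree. Thus $\Phi(\,\cdot\,;d')$ is holomorphic near the given compact set, provided $d'$ satisfies finitely many conditions of the form $\|d'-d\|_{(\eta)}<\delta$. The formula
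\[
\zeta_R(z;d')=\exp\int_0^z\big(Z_1(d')+\Phi(1/t;d')\big)\,dt,
\]
which holds for small $|z|$, then continues $\zeta_R(\,\cdot\,;d')$ to any prescribed compact star-shaped subset of $\Omega(d)$.

The choice $d'=d$ proves (i). Each $E_N(c;\cdot)$ is continuous on $\ell^1\N$, so Lemma~\ref{approx} and the uniform convergence of (\ref{Phi}) prove (ii). For (iii) we apply the above to $\beta_0d$ and $d'=\beta d$. Here $\|\beta d-\beta_0d\|_{(\eta)}=|\beta-\beta_0|\,\|d\|_1$, and each $E_N(c;\beta d)$ is entire in $\beta$.
\end{proof}

Part (iii) holds even at a phase transition, which can therefore only be seen on the cut. Part (ii) lets us pass to the limit in the dynamical trace formula.

\begin{Corollary}\label{kac-limit}
Let $d_j$ be Kac--Baker functions converging to $d$ in $\ell^1\N$, and put $G_{j,l}:=\Kcal_j\otimes\wedge^l\Lambda_j$. Then, locally uniformly on $\Omega(d)$,
\[
\zeta_R(z;d)=e^{zZ_1(d)}\lim_{j\to\infty}\prod_l\det\nolimits_2(1-zG_{j,l})^{(-1)^{l+1}}.
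\]
If $g$ is holomorphic near $I(d)$ and $g(0)=g'(0)=0$, then $\sum_l(-1)^l\trace g(G_{j,l})$ has a limit which depends only on $g$ and $d$. For $g(x)=x^n$ this limit is $Z_n(d)$.
\end{Corollary}

\begin{proof}
By Lemma~\ref{kac} we have $Z_n(d_j)=\sum_l(-1)^l\trace G_{j,l}^n$ for $n\geq2$. As in \cite[\S2]{HR08}, the product therefore equals $e^{-zZ_1(d_j)}\zeta_R(z;d_j)$. For large $j$ the alternating sum equals $\frac1{2\pi i}\oint g(w)w^{-2}\Phi(w;d_j)\,dw$, taken along a fixed contour around $I(d)$. Both claims now follow from Theorem~\ref{main-1}~(ii).
\end{proof}

\begin{Example}
The identity $k^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^1\lambda^{k-1}\log(1/\lambda)^{\alpha-1}d\lambda$ shows that $\beta k^{-\alpha}$ belongs to $\Mcal$ for all $\alpha>1$ and $\beta\geq0$. Theorem~\ref{main-1} applies with these distance functions to the Ising model, to Stanley's vector models ($F$ a sphere, $s(x)=x$), and to the Potts model ($F$ finite, $s(x)$ the $x$-th unit vector), each in an arbitrary real external field. It also applies to the lattice gas with nearest neighbor exclusion, where $F=\{0,1\}$, $s(x)=x$, and $\A(x,y)=1-xy$.\qed
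\end{Example}

\section{A Doubling Formula}\label{sec-double}

From now on we consider \textit{Dyson's model}. We fix $1<\alpha<2$, $\beta>0$, and $h\in\R$, and write
\[
Z_n=\sum_{\sigma\in\{\pm1\}^n}\exp\Big(\beta\sum_{i=1}^n\sum_{k=1}^\infty k^{-\alpha}\sigma_i\sigma_{i+k}+hM\Big),\qquad M:=\sum_{i=1}^n\sigma_i.
\]
The associated expectation is denoted by $\langle\cdot\rangle$. The \textit{pressure} $P=P(h):=\lim_n\frac1n\log Z_n$ is the same as for free boundary conditions, since the energies differ by $o(n)$. It is convex and even in $h$. Its right derivative at $h=0$ is the spontaneous magnetization $m_*=m_*(\beta)$, and $\beta_c:=\inf\{\beta\mid m_*(\beta)>0\}$ is positive and finite \cite{Dy69}. The letters $c,C$ now denote positive constants independent of $n$, and
\[
\kappa:=\tfrac16\beta n^{-\alpha}.
\]
Since $k^{-\alpha}$ is summable, each spin takes either value with conditional probability at least $c$, given all the other spins.

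We use the following standard facts on Ising models with finitely many sites, summable couplings $J_e\geq0$, and a constant field $h\geq0$. Loops and multiple edges are allowed. Expectations of products of spins are non-negative and increase with the couplings and the field (Griffiths' inequalities, see \cite{FV17}). The expectation of $M$ is concave in $h\geq0$ (the GHS inequality \cite{GHS70}). The \textit{random cluster measure} is obtained by opening each edge independently with probability $1-e^{-2J_e}$ and weighting by $2$ per cluster. Giving the clusters independent fair signs produces the Ising model in zero field. The random cluster measure increases stochastically with the couplings and under identification of sites, and every edge is open with conditional probability at least $\tanh J_e$. For these facts and for the FKG inequality see \cite{Gr06}.

Put
\[
f_n:=\log Z_n-nP,\qquad Q_n:=Z_{2n}/Z_n^2.
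\]
Then $2f_n-f_{2n}=-\log Q_n$ and $f_n=o(n)$. Iteration gives
\begin{equation}\label{dyadic}
f_n=-\sum_{j=0}^\infty2^{-j-1}\log Q_{2^jn}.
\end{equation}

We compute $Q_n$ with the duplicate variables of Lebowitz \cite{Le74} and clusters of the kind introduced in \cite{CMR98}. An \textit{edge} is a pair $e=(i,k)$ with $1\le i\le n$ and $k\geq1$. It joins $i$ to $i+k$ modulo $n$ and has coupling $J_e:=\beta k^{-\alpha}$. It \textit{passes} the gap between $m$ and $m+1$ once for each integer in $[i,i+k)$ which is congruent to $m$ modulo $n$. Let $\sgn(e)=-1$ if $e$ passes the gap between $n$ and $1$ an odd number of times, and $\sgn(e)=1$ otherwise. A cycle, possibly a loop, is \textit{odd} if the product of its signs is $-1$. Every site has even degree in a cycle, so the parity of the number of passages is the same for all gaps. In particular, an odd cycle passes every gap.

Let $\sigma,\sigma'$ be independent configurations with law $\langle\cdot\rangle$ and magnetizations $M,M'$. Put
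\[
u:=\tfrac12(\sigma+\sigma'),\qquad t:=\tfrac12(\sigma-\sigma'),\qquad W:=\{i\mid u_i=0\}.
\]
Write $u_e$ and $t_e$ for the products over the two ends of $e$. Then the weight of $(\sigma,\sigma')$ is
\begin{equation}\label{weight}
\exp\Big(2\sum_eJ_eu_e+2h\sum_iu_i+2\sum_eJ_et_e\Big).
\end{equation}
Given $u$, the variables $t_i$ with $i\in W$ thus form an Ising model in zero field with couplings $2J_e$. Let $\omega$ be its random cluster configuration, with edge parameters $p_e:=1-e^{-4J_e}$. We write $\PP$ and $\E$ for the joint law of $(u,\omega,t)$.

\begin{Prop}\label{double}
We have $Q_n=\PP(\omega\text{ contains no odd cycle})$. In particular, $f_n\geq0$.
\end{Prop}

\begin{proof}
Write a configuration of period $2n$ as $(\sigma,\sigma')$. Its weight in $Z_{2n}$ is (\ref{weight}) with $t_e$ replaced by $\sgn(e)t_e$. For edges inside $W$ we expand
\[
e^{2J_e\sgn(e)t_e}=e^{2J_e}\big(1-p_e+p_e\mathbf 1\{t_e=\sgn(e)\}\big).
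\]
Given an edge set $\omega$, the equations $t_e=\sgn(e)$, $e\in\omega$, have no solution in $\{\pm1\}^W$ if $\omega$ contains an odd cycle. Otherwise they have two solutions per cluster, just as the equations $t_e=1$ which arise for $Z_n^2$.
\end{proof}

\begin{Lemma}\label{mono}
Let $\langle\cdot\rangle$ and $f_n$ refer to zero field. Then for all $h\geq0$
\[
n\big(P(h)-P(0)\big)-f_n\le\log\langle e^{hM}\rangle\le n\big(P(h)-P(0)\big).
\]
\end{Lemma}

\begin{proof}
The claim is that $0\le f_n(h)\le f_n(0)$. By Proposition~\ref{double} and (\ref{dyadic}) it suffices to show that $Q_n$ increases with $h\geq0$.

Let $\Xi_h(B)$ be the partition function on $B\subset\{1,\dots,n\}$ with couplings $2J_e$ and field $2h$. The law of $W$ is proportional to $\Xi_0(W)\,\Xi_h(W^c)$. For $i\notin B$ the quotient $\Xi_h(B\cup\{i\})/\Xi_h(B)$ is a constant times the expectation on $B$ of $\cosh(2h+2\sum_{j\in B}J_{ij}\sigma_j)$, where $J_{ij}$ is the total coupling between $i$ and $j$. Expanding $\cosh$ and applying Griffiths' inequalities, we see that this quotient increases with $B$. Hence $\Xi_h$ satisfies the FKG lattice condition, and so does the law of $W$.

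The function $q(W):=\PP(\text{no odd cycle}\mid W)$ does not depend on $h$ and decreases with $W$. The function $\partial_h\log\Xi_h(W^c)$ also decreases with $W$, by Griffiths' inequalities. The derivative $\partial_hQ_n$ is the covariance of these two functions, so it is non-negative by the FKG inequality.
\end{proof}

\begin{Prop}\label{two-sided}
Let $\Ecal$ be an event determined by $u$. Then
\begin{align}
Q_n&\le\E\,e^{-\kappa(M-M')^2},\label{upper}\\
1-Q_n&\le\PP(\Ecal^c)+C\,\E\big[\mathbf 1_\Ecal\min\{1,\kappa(M-M')^2\}\big].\label{lower}
\end{align}
\end{Prop}

\begin{proof}
Put $T:=\sum_it_i=\frac12(M-M')$. In the sum $2\sum_eJ_e\sgn(e)t_e$ we replace $J_e$ by $J_e-\kappa>0$ for all edges with $k\le2n$. This does not change the sum, because $(i,k)$ and $(i,k+n)$ have the same ends and opposite signs. By the proof of Proposition~\ref{double}, dropping the signs afterwards can only increase the sum of the weights over $t$. The resulting weight is (\ref{weight}) times $e^{-4\kappa T^2}$. This proves (\ref{upper}).

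For (\ref{lower}) we condition on $u$ and on the partition of $W$ into clusters. The conditional probability that $e$ is open and lies on an open cycle is at most $p_e$. Indeed, closing such an edge preserves the partition and multiplies the weight by $(1-p_e)/p_e$.

Fix a cluster $\Ccal$ and a gap. Number the sites from $1$ to $n$, starting at the gap, once backwards and once forwards. Call the two numbers of the site $i$ respectively $a_i$ and $b_i$. The edges from $i$ to $j$ which pass the gap have lengths $a_i+b_j-1+ln$ with $l\geq0$. Both $a_i+b_j-1$ and $n$ are at least $(a_ib_j)^{1/2}$, so the $p_e$ of these edges add up to at most $C(a_ib_j)^{-\alpha/2}$. An odd cycle in $\Ccal$ must pass the gap. Its conditional probability is therefore at most $C\psi^2$, where
\[
\psi:=\sum_{i\in\Ccal}\big(a_i^{-\alpha/2}+b_i^{-\alpha/2}\big).
\]
The average of $\psi$ over the $n$ gaps is
\begin{equation}\label{average}
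\frac{2|\Ccal|}n\sum_{a=1}^na^{-\alpha/2}\le C\,|\Ccal|\,n^{-\alpha/2}.
\end{equation}
We choose the best gap separately for each cluster. Then the conditional probability that $\omega$ contains an odd cycle is at most $\min\{1,C\kappa X\}$, where $X:=\sum_\Ccal|\Ccal|^2$.

Under the same conditioning $T=\sum_\Ccal\pm|\Ccal|$ with independent fair signs. Its second moment is $X$ and its fourth moment is at most $3X^2$. By the Paley--Zygmund inequality, $T^2\geq X/2$ with conditional probability at least $1/12$. Hence $\min\{1,C\kappa X\}$ is bounded by a constant times the conditional expectation of $\min\{1,4\kappa T^2\}$. Integration over $\Ecal$ gives (\ref{lower}).
\end{proof}

\section{Fluctuations of the Magnetization}\label{sec-magn}

In this section $h=0$. By Proposition~\ref{two-sided} we have to compare the fluctuations of $M$ with $\kappa^{-1/2}$. We need three known results on the infinite chain.
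\begin{enumerate}
\item[(a)] For $\beta<\beta_c$ the susceptibility $\chi$ is finite \cite{ABF87}. By the GHS and Griffiths inequalities, $P(h)-P(0)\le\chi h^2/2$.
\item[(b)] The function $m_*$ is continuous on $(\beta_c,\infty)$, and the free and wired random cluster measures on $\Z$ coincide \cite{Ra20}. In the free measure the origin therefore lies in an infinite cluster with probability $m_*$. There is at most one infinite cluster \cite{GKN92}.
\item[(c)] For $\alpha<3/2$ and $\beta=\beta_c$ the magnetization in a field $h\downarrow0$ is $h^{1/3+o(1)}$ \cite{AF86}, \cite{AF88}. Thus $P(h)-P(0)=h^{4/3+o(1)}$.
\end{enumerate}

Since $M^2=\sum_{i=1}^n\sum_{k=1}^n\sigma_i\sigma_{i+k}$, multiplying the weights by $e^{-\kappa M^2/2}$ lowers the couplings with $k\le n$ by $\kappa/2$. They remain at least $\frac{11}{12}\beta k^{-\alpha}$. We call this ferromagnet the \textit{reduced model} and denote its expectation by $\langle\cdot\rangle^\circ$. We first show that it retains the full magnetization. The block argument follows ideas from long-range percolation \cite{NS86}, \cite{Be02}.

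\begin{Lemma}\label{order}
If $\beta>\beta_c$, then $\liminf_n\frac1n\langle|M|\rangle^\circ\geq m_*$.
\end{Lemma}

\begin{proof}
Let $\varepsilon>0$. By (b) there is $\beta'\in(\beta/2,\beta)$ with $m_*(\beta')>m_*-\varepsilon$. Put $\delta:=(\beta-\beta')/2$. Let $\ell$ be a large integer, to be chosen in terms of $\alpha,\delta,\varepsilon$.

Consider the free measure on $\Z$ at $\beta'$. The points of an interval $B$ which lie in the infinite cluster are all connected, and their expected number is $m_*(\beta')|B|$. Hence there is $K$ with the following property. If $\ell\le|B|\le2\ell$, then in the free measure on the $K$-neighborhood of $B$ the expectation of $\max_\Ccal|\Ccal\cap B|$ is at least $(m_*-2\varepsilon)|B|$.

For large $n$ the reduced couplings are at least
\[
\beta'k^{-\alpha}\mathbf 1\{k\le2K+2\ell\}+\delta k^{-\alpha}.
\]
We represent the two summands by parallel edges, which does not affect the law of the clusters. The second family of edges dominates independent percolation $\omega_2$ with probabilities $\tanh(\delta k^{-\alpha})$. Conditionally on the second family, the first dominates the random cluster configuration $\omega_1$ of the first summand alone. It is therefore enough to find a large cluster in $\omega_1\cup\omega_2$, with $\omega_1$ and $\omega_2$ independent.

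Split $\{1,\dots,n\}$ into two intervals whose lengths differ by at most one, and repeat this with every interval of length at least $2\ell$. For each interval $B$ obtained, add to $\omega_1$ the edges $(i,k)$ of $\omega_2$ with $i,i+k\in B$. Let $N(B)$ be the largest number of points of $B$ in one cluster of this graph. The final intervals satisfy $\E N(B)\geq(m_*-2\varepsilon)|B|$.

Suppose that $B$ was split into $B_1$ and $B_2$. The edges of $\omega_2$ from $B_1$ to $B_2$ are independent of the sets realizing $N(B_1)$ and $N(B_2)$. They fail to join these sets with probability at most $\exp(-cN(B_1)N(B_2)|B|^{-\alpha})$, and in that case we lose at most the smaller set. Thus
\[
\E N(B_1)+\E N(B_2)-\E N(B)\le\sup_{x\geq0}x\,e^{-cx^2|B|^{-\alpha}}\le C|B|^{\alpha/2},
\]
with constants depending only on $\alpha$ and $\delta$. The lengths of the intervals containing a given site grow geometrically, starting from at least $\ell$. The total loss is therefore at most $C\sum_i\sum_{B\ni i}|B|^{\alpha/2-1}\le C'n\ell^{\alpha/2-1}$. Since $\alpha<2$, we can choose $\ell$ such that this is less than $\varepsilon n$. So the largest cluster has expected size at least $(m_*-3\varepsilon)n$. By Jensen's inequality for the signs of the other clusters, $\langle|M|\rangle^\circ$ is at least this large.
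\end{proof}

We return to the original model by Gaussian smoothing, as is customary for mean field models \cite{EN78}. Let
\[
Y:=M+\kappa^{-1/2}\xi
\]
with an independent standard Gaussian variable $\xi$. Completing the square shows that, given $Y=y$, the spins form the reduced model in the field $\kappa y$. Let $g(y)$ be the conditional mean of $M$. Then $g$ is odd and increasing, it is concave on $[0,\infty)$ by the GHS inequality, and the conditional variance of $M$ is $g'(y)/\kappa$. The density of $Y$ is
\begin{equation}\label{density}
e^{-V(y)}=\sqrt{\frac\kappa{2\pi}}\,\big\langle e^{-\kappa(y-M)^2/2}\big\rangle,\qquad\text{and}\quad V'(y)=\kappa\big(y-g(y)\big).
\end{equation}

\begin{Prop}\label{low}
Let $\beta>\beta_c$. Then $|M|/n\to m_*$ and $\sqrt\kappa\,(|M|-|M'|)\to0$ in probability. Moreover, $\langle e^{-\kappa M^2/2}\rangle\le\exp(-cn^{2-\alpha})$ for large $n$.
\end{Prop}

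\begin{proof}
The last claim follows from Lemma~\ref{order} and Jensen's inequality, because $\langle e^{-\kappa M^2/2}\rangle=1/\langle e^{\kappa M^2/2}\rangle^\circ$.

Reweighting by an increasing function of $|M|$ increases the expectation of every increasing function of $|M|$. Hence $\langle|M|\rangle\geq\langle|M|\rangle^\circ\geq(m_*-o(1))n$. On the other hand, Lemma~\ref{mono} with a small fixed field and Markov's inequality give $\PP(|M|>(m_*+\varepsilon)n)\to0$ for each $\varepsilon>0$. As $|M|\le n$, it follows that $|M|/n\to m_*$ in probability.

Next we claim that $g(y)=(m_*+o(1))n$ uniformly for $m_*n/4\le y\le2m_*n$. Reweighting by $\cosh(\kappa yM)$ and using $x(1-\tanh x)\le1$, we get
\[
g(y)\geq\big\langle|M|\tanh(\kappa y|M|)\big\rangle^\circ\geq\langle|M|\rangle^\circ-\frac1{\kappa y},
\]
and $1/(\kappa y)=O(n^{\alpha-1})=o(n)$. For the upper bound note that $\kappa y\to0$. By Griffiths' inequalities $g(y)$ is eventually at most the mean of $M$ in the original model with any fixed field $h>0$. By convexity this mean is at most $(P'(h+)+o(1))n$, and $P'(h+)\to m_*$ as $h\downarrow0$. The claim follows. Concavity now gives
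\begin{equation}\label{flat}
0\le g'(y)\le\frac{g(y)-g(y/2)}{y/2}=o(1)\quad\text{uniformly on }I_n:=[m_*n/2,\,2m_*n].
\end{equation}

In the rest of the proof $o$ and $O$ are meant in probability. Since $\kappa^{-1/2}=o(n)$, with probability tending to one $|Y|$ lies in $I_n$ and $Y$ has the sign of $M$. By (\ref{flat}) and Chebyshev's inequality,
\[
|M|=g(|Y|)+o(\kappa^{-1/2}).
\]
Hence $|Y|-g(|Y|)=O(\kappa^{-1/2})$. The same holds for the independent copy $Y'$. The function $y-g(y)$ has derivative at least $1/2$ on $I_n$, so $|Y|-|Y'|=O(\kappa^{-1/2})$. A second use of (\ref{flat}) gives $g(|Y|)-g(|Y'|)=o(\kappa^{-1/2})$, and therefore $|M|-|M'|=o(\kappa^{-1/2})$.
\end{proof}

\begin{Prop}\label{critical}
Let $\alpha<3/2$ and $\beta=\beta_c$. Along every sequence of $n$ on which $f_n=O(\log n)$, the maximum $p$ of the density of $Y$ satisfies $p\le n^{-3/4+o(1)}$.
\end{Prop}

\begin{proof}
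By (\ref{density}) the function $V'$ is convex on $[0,\infty)$, vanishes at $0$, and tends to infinity. Hence there is $y_0\geq0$ such that $V$ decreases on $[0,y_0]$ and is increasing and convex on $[y_0,\infty)$. In particular $p=e^{-V(y_0)}$ and $\PP(Y\geq y_0/2)\geq1/4$. We have $V(y_0+3/p)\geq V(y_0)+1$, since otherwise the total mass would exceed $3/e>1$. By convexity the density at $y_0+x$ is at most $p\,e^{1-px/3}$ for all $x\geq0$. Consequently
\begin{equation}\label{laplace}
\E e^{hY}\geq\tfrac14e^{hy_0/2}\quad(h\geq0),\qquad\E e^{hY}\le(1+6e)\,e^{hy_0}\quad(0\le h\le p/6).
\end{equation}
Note also that $\E e^{hY}=e^{h^2/(2\kappa)}\langle e^{hM}\rangle$.

Let $0<\varepsilon<3/4$. For $h=n^{-3/4-\varepsilon}$ this expectation is bounded, by Lemma~\ref{mono}, (c), and $\alpha<3/2$. As $\varepsilon$ is arbitrary, (\ref{laplace}) gives $y_0\le n^{3/4+o(1)}$. Now take $h=n^{-3/4+\varepsilon}$ and suppose that $p\geq6h$ along a subsequence. Then (c), Lemma~\ref{mono}, and (\ref{laplace}) yield
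\[
n^{4\varepsilon/3+o(1)}=n\big(P(h)-P(0)\big)\le f_n+\log\E e^{hY}\le f_n+hy_0+C\le n^{\varepsilon+o(1)},
\]
which is impossible.
\end{proof}

\section{The Phase Transition in Dyson's Model}\label{sec-dyson}

\begin{Theorem}\label{main-2}
Consider Dyson's model with $1<\alpha<2$ and $\beta>0$.
\begin{enumerate}
\item If $h\neq0$ or $\beta<\beta_c$, then $cn^{1-\alpha}\le Z_ne^{-nP}-1\le Cn^{1-\alpha}$ for large $n$.
\item If $h=0$ and $\beta>\beta_c$, then $Z_ne^{-nP}\to2$, and $Z_ne^{-nP}\geq2+cn^{-\alpha}$ for large $n$.
\item If $h=0$, $\beta=\beta_c$, and $\alpha<3/2$, then $Z_ne^{-nP}\geq n^{(3-2\alpha)/4-o(1)}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) By symmetry we may assume $h\geq0$. The variance of $M$ is $O(n)$. For $h>0$ it is at most $\langle M\rangle/h\le n/h$ by the GHS inequality. For $h=0$ and $\beta<\beta_c$ it is at most $\chi n$ by Lemma~\ref{mono} and (a). Thus (\ref{lower}), with $\Ecal$ the sure event, gives $1-Q_n\le Cn^{1-\alpha}$.

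The loops $(i,n)$ with $i\in W$ are odd cycles. Given $u$, they are open independently with probability $1-\exp(-4\beta n^{-\alpha})$. Since $\E|W|\geq cn$, we get
\[
1-Q_n\geq\E\big[1-\exp(-4\beta n^{-\alpha}|W|)\big]\geq cn^{1-\alpha}.
\]
Now (i) follows from (\ref{dyadic}).

(ii) Take $\Ecal:=\{|M+M'|\geq m_*n\}$, which is determined by $u$. By Proposition~\ref{low}, it differs from the event $MM'>0$ by a set whose probability tends to zero. So $\PP(\Ecal)\to1/2$, and the expectation in (\ref{lower}) tends to zero. Hence $\liminf Q_n\geq1/2$.

Conversely, (\ref{upper}) and the symmetry of $M'$ give
\[
Q_n\le\tfrac12\,\E e^{-\kappa(|M|-|M'|)^2}+\tfrac12\,\E e^{-\kappa(|M|+|M'|)^2}.
\]
The second expectation is at most $\exp(-cn^{2-\alpha})$ by Proposition~\ref{low}. If $\sum_{i\geq2}\sigma_i\neq0$, then the two values of $\sigma_1$ give different values of $|M|$. Hence $\PP(|M|\neq|M'|)\geq c$, and the first expectation is at most $1-c\kappa$. We conclude that $Q_n\to1/2$ and that $Q_n\le1/2-cn^{-\alpha}$ for large $n$. Now (ii) follows from (\ref{dyadic}).

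(iii) Let $\theta:=\liminf f_n/\log n\geq0$. We may assume that $\theta$ is finite, and we pick a sequence of $n$ along which it is attained. On this sequence (\ref{upper}), (\ref{density}), and Proposition~\ref{critical} give
\[
Q_n\le\sup_y\big\langle e^{-\kappa(y-M)^2/2}\big\rangle=p\sqrt{2\pi/\kappa}\le n^{-(3-2\alpha)/4+o(1)}.
\]
The identity $2f_n=f_{2n}-\log Q_n$ now yields $2\theta\geq\theta+(3-2\alpha)/4$.
\end{proof}

By Theorem~\ref{main-1} the zeta function $\zeta_R$ of Dyson's model is holomorphic and zero-free on $\C\setminus[z_c,\infty)$, where $z_c:=e^{-P}$.

\begin{Corollary}\label{tip}
In the three cases of Theorem~\ref{main-2} the following holds as $x\uparrow1$.
\begin{enumerate}
\item The function $(1-x)\zeta_R(xz_c)$ has a positive finite limit, from which it differs by a quantity of exact order $(1-x)^{\alpha-1}$.
\item $\zeta_R(xz_c)=(1-x)^{-2+o(1)}$.
\item $\log\zeta_R(xz_c)\geq(1-x)^{-(3-2\alpha)/4+o(1)}$.
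\end{enumerate}
In none of these cases does $\zeta_R$ extend meromorphically to a neighborhood of $z_c$.
\end{Corollary}

\begin{proof}
We insert Theorem~\ref{main-2} into $\log\zeta_R(xz_c)=\sum_nx^nZ_ne^{-nP}/n$. This gives (ii) and (iii) directly. For (i) note that $\log((1-x)\zeta_R(xz_c))$ has Taylor coefficients of exact order $n^{-\alpha}$, and that $\sum_n(1-x^n)n^{-\alpha}$ has exact order $(1-x)^{\alpha-1}$.

Suppose that $\zeta_R$ is meromorphic at $z_c$. By Theorem~\ref{main-1} there is then an integer $N$ such that $(1-z/z_c)^N\zeta_R(z)$ is holomorphic and zero-free on a disc of radius larger than $z_c$. Hence $Z_ne^{-nP}-N$ decays exponentially. This contradicts Theorem~\ref{main-2}.
\end{proof}

\begin{Corollary}\label{orbits}
Let $\pi_n$ be the sum of the Boltzmann weights of the shift orbits of least period $n$, each orbit counted once. Then $\pi_n\sim e^{nP}/n$ if $h\neq0$ or $\beta<\beta_c$, and $\pi_n\sim2e^{nP}/n$ if $h=0$ and $\beta>\beta_c$.
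\end{Corollary}

\begin{proof}
The quotient $n\pi_n/Z_n$ is the probability that $\sigma$ has least period $n$. If $\sigma$ has a given smaller period, then its last $\lceil n/2\rceil$ spins are determined by the others. This has probability at most $(1-c)^{n/2}$. Thus $n\pi_n/Z_n\to1$, and Theorem~\ref{main-2} applies.
\end{proof}

\begin{Remark}
For $\alpha\geq2$ the sum in (\ref{average}) is $O(\log n)$. The same proof then gives $Z_ne^{-nP}\to1$ whenever $h\neq0$ or $\beta<\beta_c$, which for $\alpha>2$ covers all parameters. We have not determined the behavior at $z_c$ in zero field when $3/2\le\alpha<2$ and $\beta=\beta_c$, or when $\alpha=2$ and $\beta\geq\beta_c$. The continuation of Theorem~\ref{main-1} does hold in these cases. We also leave open whether $\zeta_R$ can be continued across the interior of the cut.\qed
\end{Remark}

\end{document}
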